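\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,mathtools,enumitem,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dist}{\mathsf{d}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A Short Proof of Mismatched-Design Achievability\\
for Lossy Joint Source-Channel Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Mahmood, Viswanathan and Du, a
normal-approximation achievability bound for a Poisson joint source-channel
code that is built for one channel and run over another. The existing proof
imports the conditional Poisson matching lemma and Kostina and Verd\'u's
nonasymptotic estimate of the distortion-ball probability. We use neither. A
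union bound handles the decoder, and one change of measure bounds the ball
probability up to a random remainder of bounded mean. Splitting the source
block in two shows that this remainder costs only a constant. The proof covers
the full setting of the theorem, including standard Borel alphabets and
nonstationary channels. It also removes the ninth-moment condition on the
distortion and replaces the third-order term $(\overline c-\frac12)\log k$,
where $\overline c\ge1$ and $k$ is the source blocklength, by $\frac12\log k$.
\end{abstract}

\section{Introduction}

A joint source-channel code is often fixed before the channel that will carry
it is known. The designer works with a model $Q_{Y|X}$, and the code then meets
a true channel $P_{Y|X}$. Mahmood, Viswanathan and Du \cite{MVD} studied this
\emph{mismatched-design} form of joint source-channel coding (JSCC) for codes
built from a marked Poisson process. Their main result \cite[Theorem~1]{MVD} is
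a three-term sufficient condition for such a code to convey $k$ source symbols
in $n$ channel uses with excess-distortion probability at most $\epsilon$.

The main difficulty is on the source side. One needs a lower bound on the
probability $\rho$ that a random reproduction word lies within distortion $d$
of the source block. The proof in \cite{MVD} takes this bound from
\cite[Lemma~2]{KV12}, which compares $\log(1/\rho)$ with a sum of independent
variables up to a deterministic error, outside an event of probability
$O(k^{-1/2})$. A deterministic error must cover nearly the worst fluctuation of
the source. This calls for tail estimates with explicit constants, and it
produces the coefficient $\overline c$ in the theorem.

We leave the error random and bound only its mean. The error is at most the
larger of two terms, each depending on one half of the source block. Once that
half is fixed, the other half and the channel still fluctuate on the scale
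$\sqrt k$. A term of bounded mean therefore changes the excess-distortion
probability by only $O(k^{-1/2})$, the order of the Berry--Esseen error that is
present anyway.

\subsection{Related Work and Contributions}

The dispersion of matched JSCC was found by Wang, Ingber and Kochman \cite{WIK}
and by Kostina and Verd\'u \cite{KV13}. Li and Anantharam \cite{LA} introduced
the Poisson code and shortened the achievability proof with their Poisson
matching lemma. They point out that their proof still needs the source-coding
lemma of \cite{KV12}. The proof in \cite{MVD} follows this route with a
mismatched decoder, and saves $\frac12\log k$ by means of an auxiliary logistic
variable. For source coding on finite alphabets, Tan \cite{Tan} obtained the
third-order term $\frac12\log k$. He too avoids a worst-case bound on the
error. He does so with the quantitative delta method of Pinelis and Molzon
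\cite{PM}, and treats zero dispersion separately. Mahmood \cite{Mah} gave
refined bounds for Gaussian sources over block erasure channels.

Several of our ingredients are known. Bounding a ball probability by tilting
and then applying the Berry--Esseen theorem to a window is the method of Yang
and Zhang \cite{YZ} and of \cite{KV12}. A ball estimate with a quadratic
remainder appears, under higher moment conditions, in \cite[Lemma~4]{KPV},
where it is derived from \cite{YZ}. Absorbing a remainder through the
anti-concentration of the linear term is standard in normal approximation
\cite{CS}, as is making a remainder independent of part of that term
\cite{CJ}. Our one-shot bound is a weaker form of \cite[Theorem~4]{LA} and
\cite[Proposition~1]{MVD}, and our exponential variable does the job of the
logistic variable in \cite{MVD}.

Our contribution is to collect the error terms of the ball estimate, including
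the length of the window, in one remainder that can be split between the two
halves of the block. The ball estimate then needs only the tail bounds of
Markov and Chebyshev, and the final step needs no limit theorem for nonlinear
statistics.

Section~\ref{sec:prelim} describes the code and lists the standard facts we
use. Section~\ref{sec:main} states and discusses the theorem, and
Section~\ref{sec:concl} concludes. Appendices~\ref{app:oneshot}--\ref{app:thm}
contain the whole proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation, Assumptions and Standard Facts}

The source, reproduction, channel input and channel output alphabets
$\mathcal S,\mathcal Z,\mathcal X,\mathcal Y$ are standard Borel. Logarithms
are natural, and $\phi$ and $Q$ are the standard normal density and tail
function. Fix a source law $P_S$, a distortion measure
$\dist:\mathcal S\times\mathcal Z\to[0,\infty)$ and a level $d$. Put
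\[
R_d\coloneqq\inf_{P_{Z|S}:\,\E[\dist(S,Z)]\le d}I(S;Z),\qquad
d_{\min}\coloneqq\inf\{d':R_{d'}<\infty\},\qquad
d_{\max}\coloneqq\inf_z\E[\dist(S,z)].
\]
We keep the assumptions of \cite{MVD}, with their labels. The first three
concern the source, and the last three concern a pair $(P_{Y|X},Q_{Y|X})$ of
true and design channels.
\begin{enumerate}[label=A\arabic*.,leftmargin=3em]
\item A unique kernel $P^*_{Z|S}$ attains $R_d$. Its output law is denoted by
$P_Z^*$.
\item $d>d_{\min}$.
\item $\E[\min_{z\in F}\dist(S,z)]<\infty$ for some finite
$F\subset\mathcal Z$.
\item $Q_{Y|X}$ has a unique capacity-achieving input law $Q_X^*$.
\item $P_{Y|X}$ has finite capacity.
\item One $\sigma$-finite measure dominates both $P_{Y|X=x}$ and $Q_{Y|X=x}$
for $Q_X^*$-a.e.\ $x$. The density of $Q_{Y|X=x}$ is denoted by $q(y|x)$.
\end{enumerate}

For $\lambda\ge0$, define $\Lambda$ and the tilted probability measures
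$W_{s,\lambda}$ by
\begin{equation}\label{eq:tilt}
\Lambda(s,\lambda)\coloneqq-\log\int e^{-\lambda(\dist(s,z)-d)}P_Z^*(dz),
\qquad
W_{s,\lambda}(dz)\coloneqq
e^{\Lambda(s,\lambda)-\lambda(\dist(s,z)-d)}P_Z^*(dz).
\end{equation}
With $\lambda^*\coloneqq-\partial_dR_d\ge0$, the tilted information is
$\jmath(s)\coloneqq\Lambda(s,\lambda^*)$, and the rate-dispersion is
$V_d\coloneqq\Var(\jmath(S))$.

Besides the thinning and memoryless properties of Poisson processes, we use two
classical facts. The first describes the optimal test channel
(\cite[Lemma~1.4]{Csi}; see \cite[Property~1]{KV12}). Under A1--A3,
\begin{equation}\label{eq:csiszar}
P^*_{Z|S=s}=W_{s,\lambda^*}\ \text{ for $P_S$-a.e.\ $s$},
\qquad \E[\jmath(S)]=R_d .
\end{equation}
The second is the Berry--Esseen theorem, whose constant may be taken to be $1$
\cite{vB}. Let $\xi$ be a finite sum of independent real variables whose
centered third absolute moments add up to $M$. If $\sigma^2=\Var(\xi)>0$, then
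\begin{equation}\label{eq:BE}
\sup_x\left|\PP(\xi\le x)-Q\!\left(\frac{\E[\xi]-x}{\sigma}\right)\right|
\le\frac{M}{\sigma^3}.
\end{equation}

\subsection{The One-Shot Code}

\begin{definition}[\cite{LA,MVD}]\label{def:code}
Fix an input law $Q_X$ and a measurable
$r:\mathcal X\times\mathcal Y\to[0,\infty)$ with $\int r(x,y)\,Q_X(dx)=1$ for
every $y$. The encoder and decoder share the arrival times $T_1<T_2<\cdots$ of
a rate-one Poisson process, together with i.i.d.\ marks
$(\bar X_j,\bar Z_j)\sim Q_X\times P_Z^*$. The times, the marks and the source
are independent. Let
\[
\rho(s)\coloneqq P_Z^*(\{z:\dist(s,z)\le d\}).
\]
On input $s$, the encoder sends $X=\bar X_j$ for the first $j$ with
$\dist(s,\bar Z_j)\le d$, or for $j=1$ if $\rho(s)=0$. On input $y$, the
decoder outputs $\widehat Z=\bar Z_j$ for the first $j$ that maximizes
$r(\bar X_j,y)/T_j$.
\end{definition}

In the notation of \cite{MVD}, $r(\cdot,y)$ is the density of the decoder-side
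kernel $K_{X|Y=y}$ with respect to $Q_X$. We write
$\overline P_e\coloneqq\PP(\dist(S,\widehat Z)>d)$ for the excess-distortion
probability over the true channel. As in \cite{MVD}, it is averaged over the
shared randomness.

\begin{proposition}\label{prop:oneshot}
With $S\sim P_S$ independent of $(X,Y)\sim Q_X\times P_{Y|X}$, and with
$1/0=\infty$,
\begin{equation}\label{eq:oneshot}
\overline P_e\le\E\left[\min\left\{1,\frac1{\rho(S)\,r(X,Y)}\right\}\right].
\end{equation}
\end{proposition}
\textit{Proof:} See Appendix~\ref{app:oneshot}.

\subsection{Single-Letter Channel Quantities}

\begin{definition}[\cite{MVD}]\label{def:rate}
Let $t>0$, let $(P_{Y|X},Q_{Y|X})$ satisfy A4--A6, and let
$(X,Y)\sim Q_X^*\times P_{Y|X}$. Put
\[
r_t(x,y)\coloneqq\frac{q(y|x)^t}{\int q(y|x')^t\,Q_X^*(dx')}.
\]
The denominator is required to lie in $(0,\infty)$ for almost every $y$ under
the law of $Y$; at the remaining $y$ we set $r_t=1$. The
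\emph{mismatched-design rate} and \emph{rate-dispersion} are
\[
C_t\coloneqq\big(\E[\log r_t(X,Y)]\big)^+,\qquad
V_t\coloneqq\Var\big(\log r_t(X,Y)\big).
\]
\end{definition}

\section{Mismatched-Design Achievability for Memoryless Block Coding}
\label{sec:main}

Now let $S^k$ be i.i.d.\ with law $P_S$, and measure distortion by
$\frac1k\sum_{i=1}^k\dist(s_i,z_i)$. The channel is memoryless, with true law
$P^{(i)}_{Y|X}$ and design law $Q^{(i)}_{Y|X}$ at time $i$. Write $Q^*_{X_i}$,
$r_t^{(i)}$, $C_t^{(i)}$ and $V_t^{(i)}$ for the objects of
Definition~\ref{def:rate} at time $i$. The
\emph{$(t,Q_{Y^n|X^n},n,k)$-based code} of \cite{MVD} is the code of
Definition~\ref{def:code} with reproduction law $(P_Z^*)^{\otimes k}$, input
law $\bigotimes_{i=1}^nQ^*_{X_i}$ and
$r(x^n,y^n)=\prod_{i=1}^nr_t^{(i)}(x_i,y_i)$. We put
$\imath_i\coloneqq\log r_t^{(i)}(X_i,Y_i)$, where the pairs
$(X_i,Y_i)\sim Q^*_{X_i}\times P^{(i)}_{Y|X}$ are independent of each other and
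of $S^k$.

Of the two further source conditions in \cite{MVD}, we need only the first.
\begin{enumerate}[label=C\arabic*.,leftmargin=3em]
\item $d_{\min}<d<d_{\max}$, and hence $0<R_d<\infty$.
\end{enumerate}
It forces $\lambda^*>0$, since $\lambda^*=0$ would give $\jmath\equiv0$ and so
$R_d=0$ by \eqref{eq:csiszar}.

We next define the remainder. Let
$\mathcal I\coloneqq[\lambda^*/2,2\lambda^*]$, write $\E_{s,\lambda}$ for
expectation over $Z\sim W_{s,\lambda}$, and put
\[
m(s)\coloneqq\E_{s,\lambda^*}[\dist(s,Z)]-d,\qquad
b(s)\coloneqq1+\max_{\lambda\in\mathcal I}
\E_{s,\lambda}\Big[\big|\dist(s,Z)-\E_{s,\lambda}[\dist(s,Z)]\big|^3\Big].
\]
For $A\subset\{1,\dots,k\}$, let
\begin{equation}\label{eq:H}
H_A\coloneqq\frac1k\sum_{i\in A}b(S_i)
+\frac1k\Big(\sum_{i\in A}m(S_i)\Big)^2,
\qquad H\coloneqq H_{\{1,\dots,k\}} .
\end{equation}

\begin{lemma}\label{lem:ball}
Assume A1--A3, C1 and $\E[|\jmath(S)|^3]<\infty$. Then $\E[H_A]$ is bounded
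uniformly in $k$ and $A$. Moreover, there is a constant $\gamma>0$ such that,
with probability $1-O(k^{-1/2})$,
\begin{equation}\label{eq:ball}
\log\frac1{\rho(S^k)}\le\sum_{i=1}^k\jmath(S_i)+\frac12\log k+\gamma H .
\end{equation}
\end{lemma}
\textit{Proof:} See Appendix~\ref{app:ball}.

\begin{definition}[\cite{MVD}]
A set $\mathrm S\subset\mathbb N^2$ is \emph{admissible} if it contains a pair
$(n,k)$ for every large $n$, and there are constants
$0<\beta_-\le\beta_+<\infty$ with $\beta_-\le k/n\le\beta_+$ throughout
$\mathrm S$.
\end{definition}

\begin{theorem}[{cf.\ \cite[Theorem~1]{MVD}}]\label{thm:main}
Let $\epsilon\in(0,1)$ and $t>0$, and let $\mathrm S$ be admissible. Suppose
that the source satisfies A1--A3 and C1, and that each channel pair satisfies
A4--A6, with $C_t^{(i)}$ well defined and positive. Suppose also that, for some
$\kappa_1,\kappa_2\in(0,\infty)$ and all $(n,k)\in\mathrm S$,
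\begin{align}
k\,\E\big[|\jmath(S)-R_d|^3\big]
+\sum_{i=1}^n\E\big[|\imath_i-C_t^{(i)}|^3\big]&\le\kappa_1(n+k),
\label{eq:M1}\\
kV_d+\sum_{i=1}^nV_t^{(i)}&\ge\kappa_2(n+k).\label{eq:M2}
\end{align}
Then there are constants $c$ and $K_0$ with the following property. If
$(n,k)\in\mathrm S$, $k\ge K_0$ and
\begin{equation}\label{eq:cond}
\sum_{i=1}^nC_t^{(i)}-kR_d\ge
\sqrt{kV_d+\sum_{i=1}^nV_t^{(i)}}\;Q^{-1}(\epsilon)+\frac12\log k+c,
\end{equation}
then the $(t,Q_{Y^n|X^n},n,k)$-based code has $\overline P_e\le\epsilon$ over
the true channel.
\end{theorem}
\textit{Proof:} See Appendix~\ref{app:thm}.

\subsection{Discussion of Theorem~\ref{thm:main}}

Theorem~\ref{thm:main} concerns the same code as \cite[Theorem~1]{MVD} and
implies that result. There are two differences of substance. First, \cite{MVD}
also assumes that $\dist(S,Z)$ has a finite ninth moment under
$P_S\times P_Z^*$. We use only the third moment of $\jmath(S)$, which is
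already part of \eqref{eq:M1}. Second, the condition in \cite{MVD} has
$(\overline c-\frac12)\log k$ in place of $\frac12\log k$, where
\[
\overline c=1+\frac{\Var(\Lambda'(S,\lambda^*))}
{\E[|\Lambda''(S,\lambda^*)|]}\ge1
\]
and primes denote derivatives in $\lambda$. That condition therefore implies
\eqref{eq:cond}. For an $\mathcal N(0,\sigma_S^2)$ source with squared error,
\cite[Appendix~I]{MVD} gives $\overline c=1+d^2/(\sigma_S^4-d^2)$, which is
unbounded as $d\uparrow\sigma_S^2$.

The shorter proof and the smaller coefficient have the same cause. The squared
term in \eqref{eq:H} has bounded mean. Unless it vanishes, however, any
deterministic bound on it that holds with probability $1-O(k^{-1/2})$ must grow
with $k$. The term $(\overline c-1)\log k$ pays for such a bound, and our proof
never asks for one. The splitting step also uses only the total variance in
\eqref{eq:M2}, so a source or a channel with zero dispersion needs no separate
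treatment.

\section{Conclusion and Future Directions}\label{sec:concl}

The mismatched-design theorem of \cite{MVD} follows from a union bound, one
change of measure and the scalar Berry--Esseen theorem, under a weaker
hypothesis and with a third-order term that does not depend on the source. We
have not revisited the converse and universality results of \cite{MVD}, and we
do not claim that the coefficient $\frac12$ is optimal. The decoder analysis
uses only the normalization of $r$, so a finer count of competing codewords
might lower the coefficient for particular channels.

\appendices

\section{Proof of Proposition~\ref{prop:oneshot}}\label{app:oneshot}

The encoder chooses its index without looking at the marks $\bar X_j$. Hence,
given $S$ and $(T_j,\bar Z_j)_{j\ge1}$, the pair $(X,Y)$ has law
$Q_X\times P_{Y|X}$, and the unchosen $\bar X_j$ are i.i.d.\ with law $Q_X$ and
independent of $(X,Y)$. Condition on $(S,X,Y)=(s,x,y)$. It suffices to bound
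the conditional excess-distortion probability by $1/(\rho(s)r(x,y))$ when
$\rho(s)r(x,y)>0$.

The arrivals with $\dist(s,\bar Z_j)\le d$ and the other arrivals form
independent Poisson processes of rates $\rho(s)$ and $1-\rho(s)$. The chosen
time $T$ is the first arrival of the former, so its mean is $1/\rho(s)$. Given
$T$, the unchosen times form a Poisson process with rate $1-\rho(s)$ before $T$
and rate $1$ after $T$.

If the decoder selects the chosen index, the distortion is at most $d$. It does
so unless some unchosen $j$ has $T_j\le T\,r(\bar X_j,y)/r(x,y)$. The rate
never exceeds $1$, so the expected number of such $j$, given $T$, is at most
\[
\int\frac{T\,r(x',y)}{r(x,y)}\,Q_X(dx')=\frac{T}{r(x,y)} .
\]
Apply the union bound and average over $T$. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:ball}}\label{app:ball}

Since $0\le\dist<\infty$, we may differentiate under the integral in
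\eqref{eq:tilt} at every $\lambda>0$. This gives
\[
\Lambda'(s,\lambda)=\E_{s,\lambda}[\dist(s,Z)]-d,\qquad
\Lambda''(s,\lambda)=-\Var_{s,\lambda}(\dist(s,Z)).
\]
The tilted moments are continuous in $\lambda>0$, so their extrema over
$\mathcal I$ are attained and are measurable in $s$.

\textit{Step 1: The mean of $H_A$.}
Take the logarithm of the density in \eqref{eq:tilt} at $\lambda^*$ and average
it under $P_S\times P^*_{Z|S}$. By \eqref{eq:csiszar}, the result is
$R_d=R_d-\lambda^*\E[m(S)]$. Thus $\E[m(S)]=0$, and
\[
\E[H_A]\le\E[b(S)]+\E[m(S)^2].
\]
To see that this is finite, put $h=\jmath(s)+\lambda^*d\ge0$, so that
$\int e^{-\lambda^*\dist(s,z)}P_Z^*(dz)=e^{-h}$. For $\lambda\in\mathcal I$,
Jensen's inequality gives
$\int e^{-\lambda\dist}\,dP_Z^*\ge\int e^{-2\lambda^*\dist}\,dP_Z^*\ge e^{-2h}$.
Hence
\[
W_{s,\lambda}\big(\dist(s,Z)>x\big)\le\min\{1,\,e^{2h-\lambda^*x/2}\},
\qquad x\ge0 .
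\]
Integrating against $3x^2\,dx$ bounds $\E_{s,\lambda}[\dist(s,Z)^3]$ by a
constant times $1+h^3$. So $b(s)$ and $|m(s)|^3$ are at most a constant times
$1+|\jmath(s)|^3$, which is integrable.

\textit{Step 2: The good event.}
Let $v(s)\coloneqq\min\{1,\min_{\lambda\in\mathcal I}|\Lambda''(s,\lambda)|\}$
and $\nu\coloneqq\frac12\E[v(S)]\le1$. Each $W_{s,\lambda}$ is equivalent to
$P_Z^*$. So if $v(s)=0$, then $\dist(s,\cdot)$ is $P_Z^*$-a.s.\ constant, and
$\jmath(s)=\lambda^*m(s)$. This cannot hold for almost every $s$, because
$\E[\jmath(S)]>0=\E[m(S)]$. Therefore $\nu>0$. By the inequalities of Chebyshev
and Markov, respectively, the two conditions
\begin{equation}\label{eq:good}
\sum_{i=1}^kv(S_i)\ge\nu k,\qquad a\coloneqq\frac{15H}{\nu}\le\sqrt{\nu k}
\end{equation}
hold with probability $1-O(k^{-1/2})$. Fix a block $s^k$ that satisfies them.
Note that $1\le H\le\sqrt k$.

\textit{Step 3: The change of measure.}
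Put $\psi(\lambda)\coloneqq\sum_{i=1}^k\Lambda(s_i,\lambda)$. Then
$\psi''\le-\nu k$ on $\mathcal I$, while
\[
|\psi'(\lambda^*)|=\Big|\sum_{i=1}^km(s_i)\Big|\le\sqrt{kH}\le k^{3/4}.
\]
Once $k$ is so large that $k^{3/4}<\nu k\lambda^*/2$, the function $\psi'$ has a
zero $\lambda\in\mathcal I$. By Taylor's theorem,
\begin{equation}\label{eq:taylor}
\psi(\lambda)
\le\psi(\lambda^*)+\max_{x\in\mathbb R}
\Big(\psi'(\lambda^*)x-\frac{\nu k}2x^2\Big)
\le\sum_{i=1}^k\jmath(s_i)+\frac H{2\nu}.
\end{equation}
Let $Z^k\sim W\coloneqq\bigotimes_{i=1}^kW_{s_i,\lambda}$ and
$D\coloneqq\sum_{i=1}^k(\dist(s_i,Z_i)-d)$. The mean of $D$ is
$\psi'(\lambda)=0$, and the centered third absolute moments of its terms add up
to at most $kH$. Its variance $\tau^2$ satisfies $\nu k\le\tau^2\le kH$, where
the upper bound uses $x^2\le1+|x|^3$. We have $a\le\tau$ by \eqref{eq:good},
and $\phi\ge1/5$ on $[-1,1]$. So \eqref{eq:BE} gives
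\[
W(-a<D\le0)\ge\frac a{5\tau}-\frac{2kH}{\tau^3}
\ge\frac{3H-2H}{\nu\tau}\ge\frac1{\sqrt k}.
\]
By \eqref{eq:tilt}, $(P_Z^*)^{\otimes k}$ has density
$e^{-\psi(\lambda)+\lambda D}$ with respect to $W$. Hence
\[
\rho(s^k)=\E_W\big[e^{-\psi(\lambda)+\lambda D}\,\mathbf 1\{D\le0\}\big]
\ge\frac{e^{-\psi(\lambda)-2\lambda^*a}}{\sqrt k}.
\]
Together with \eqref{eq:taylor}, this proves \eqref{eq:ball} with
$\gamma=(\frac12+30\lambda^*)/\nu$. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:main}}\label{app:thm}

All constants, including those in $O(\cdot)$, are uniform over
$(n,k)\in\mathrm S$. Put
\[
U\coloneqq\sum_{i=1}^n\imath_i-\sum_{i=1}^k\jmath(S_i)-\frac12\log k,
\qquad
\sigma^2\coloneqq\Var(U)=kV_d+\sum_{i=1}^nV_t^{(i)} .
\]
Let $\eta$ be a standard exponential variable independent of everything else,
so that $\min\{1,e^{-x}\}=\PP(x\le\eta)$. Lemma~\ref{lem:ball} applies by
\eqref{eq:M1}. Combining it with Proposition~\ref{prop:oneshot} gives
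\begin{equation}\label{eq:start}
\overline P_e
\le\PP\Big(\sum_{i=1}^n\imath_i+\log\rho(S^k)\le\eta\Big)
\le\PP(U\le\eta+\gamma H)+O(k^{-1/2}).
\end{equation}

For $k\ge2$, partition $\{1,\dots,k\}$ into sets $A_1$ and $A_2$, each of size
at least $k/3$. Since $(x+y)^2\le2x^2+2y^2$, we have
$H\le4\max\{H_{A_1},H_{A_2}\}$. With $\Theta_j\coloneqq\eta+4\gamma H_{A_j}$,
it follows that
\begin{equation}\label{eq:split}
\PP(U\le\eta+\gamma H)\le\PP(U\le0)+\sum_{j=1}^2\PP(0<U\le\Theta_j).
\end{equation}
Condition on $\eta$ and $(S_i)_{i\in A_j}$. This fixes $\Theta_j$, and it
leaves untouched all the channel terms of $U$ and at least a third of the
source terms. By \eqref{eq:M2}, these terms have total variance
$\sigma_j^2\ge\kappa_2(n+k)/3$. Apply \eqref{eq:BE} to them at both ends of the
interval $(0,\Theta_j]$, use \eqref{eq:M1} and $\phi\le1$, and average over the
conditioning:
\[
\PP(0<U\le\Theta_j)
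\le\frac{\E[\Theta_j]}{\sigma_j}+\frac{2\kappa_1(n+k)}{\sigma_j^3}
=O(k^{-1/2}).
\]
Here $\E[\Theta_j]$ is bounded by Lemma~\ref{lem:ball}. Applying \eqref{eq:BE}
to $\PP(U\le0)$ as well, we obtain from \eqref{eq:start} and \eqref{eq:split} a
constant $K_1>0$ such that, for all large $k$,
\begin{equation}\label{eq:normal}
\overline P_e\le Q\!\left(\frac{\E[U]}\sigma\right)+\frac{K_1}{\sqrt k}.
\end{equation}

Finally, let $z\coloneqq Q^{-1}(\epsilon)$. Since $C_t^{(i)}>0$, we have
$\E[\imath_i]=C_t^{(i)}$, so \eqref{eq:cond} says that $\E[U]\ge\sigma z+c$. By
\eqref{eq:M1} and admissibility, $\sigma^2\le(1+\kappa_1)(n+k)\le K_2^2k$ for a
constant $K_2>0$. Take $c\coloneqq2K_1K_2/\phi(z)$. Then \eqref{eq:cond} and
\eqref{eq:normal} give
\[
\overline P_e
\le Q\!\left(z+\frac{2K_1}{\phi(z)\sqrt k}\right)+\frac{K_1}{\sqrt k}
=\epsilon-\frac{K_1}{\sqrt k}+O(k^{-1}),
\]
which is at most $\epsilon$ for all $k$ beyond some $K_0$.
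\hfill$\blacksquare$

\end{document}
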